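\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Reciprocity and the Chow ring of a classifying space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\F{\text{\bf F}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\arrow{\rightarrow}
\def\nr{\text{\rm nr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Enlarging the base field can create new algebraic cycles. Totaro
discovered that this happens even on the classifying space of a finite
group over an algebraically closed field. More generally, let $G$ be an
affine group scheme of finite type over a perfect field $k$ with
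resolution of singularities, and let $p$ be a prime invertible in $k$.
His theorem says that if $BG$ has nontrivial unramified cohomology
modulo $p$, then
$$CH^*(BG)/p\arrow CH^*(BG_F)/p$$
fails to be surjective for some finitely generated field $F$ over $k$
\cite[Corollary 3.1]{Totaro}. For $G$ finite and $k=\overline{\Q}$, he
deduced that the ring $CH^*(BG_E)/p$ is not noetherian for some field
$E$ over $k$ \cite[Corollary 3.2]{Totaro}.

We give a direct proof of these results (Corollaries \ref{BG} and
\ref{infinite}). Totaro's argument chooses a smooth compactification of
a quotient variety $V/G$, decomposes its diagonal, concludes that its
birational motive is trivial, and applies Merkurjev's theorem on cycle
modules \cite{Merkurjev}. In place of these four steps, we write down
one cycle over $F$ and a homomorphism on the Chow group which detects
it and kills all cycles defined over $k$ (Theorem \ref{detect}). The
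homomorphism is a norm in Galois cohomology, and it respects rational
equivalence because of the reciprocity law on a curve. The proof needs
only the basic rules for residues. In particular, neither resolution of
singularities nor the Bloch-Ogus theorem is used, and the result holds
over every field $k$.

Two ideas in the proof come from earlier work. Pairing zero-cycles with
unramified classes, by norms and reciprocity, is Merkurjev's
construction for smooth proper varieties \cite{Merkurjev},
\cite[section 5]{Schreieder}. And our choice of a field of least
transcendence degree is the counterpart of Totaro's descending induction
on the support of the diagonal \cite[proof of Theorem 2.1]{Totaro}. The
point here is that the two can be combined at the level of function
fields, after which the compactification and its diagonal are not
needed.

The other principal theorem of Totaro's paper identifies the mixed Tate
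motives as those with the motivic K\"unneth property
\cite[Theorem 7.2]{Totaro}. Section \ref{motives}, which is independent
of the rest, gives a shorter proof of that theorem too. The gain there
is more modest, as the original argument is already formal.

\tableofcontents

\section{Notation}
\label{notation}

Varieties are integral, separated, and of finite type over a field. We
write $CH^dX$ for the Chow group of codimension-$d$ cycles on a variety
$X$, smooth or not.

In sections \ref{notation} to \ref{classifying}, we fix a field $k$, a
prime $p$ invertible in $k$, a finite $\Gal(k^s/k)$-module $\Lambda$
killed by $p$, and an integer $i$. Put
$\Lambda(r)=\Lambda\otimes\mu_p^{\otimes r}$. For a finitely generated
field $F$ over $k$, abbreviate $H^i(F,\Lambda)$ to $H(F)$. We write
$\beta_E$ for the restriction of $\beta\in H(F)$ to an extension $E$,
and $(f)\in H^1(F,\mu_p)$ for the class of $f\in F^*$. A finite
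extension $L/F$ has a norm (corestriction)
$N_{L/F}\colon H(L)\arrow H(F)$. Norms are transitive, commute with
linearly disjoint base change, and satisfy
$N_{L/F}(\beta_L)=[L:F]\beta$ \cite[section 1]{Rost}.

Let $v$ be a nontrivial valuation of $F$, trivial on $k$, with ring
$\O_v$, maximal ideal $\m_v$, and residue field $\kappa(v)$. Then
$\trdeg_k\kappa(v)\leq\trdeg_kF-1$, and $v$ is called {\it divisorial}
if equality holds. By Zariski, it is equivalent to say that $v$ is the
order of vanishing along a prime divisor on some normal variety with
function field $F$ \cite[Lemma 4.2]{Schreieder}. A divisorial valuation
$v$ on an extension $E$ of $F$ restricts to a valuation $w$ on $F$ which
is trivial or divisorial, because
$\trdeg_{\kappa(w)}\kappa(v)\leq\trdeg_FE$.

Each divisorial valuation of $F$ has residue maps
$$\partial_v\colon H^j(F,\Lambda(r))\arrow
H^{j-1}(\kappa(v),\Lambda(r-1)).$$
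The {\it unramified cohomology} $H_{\nr}(F)\subset H(F)$ is the
intersection of the kernels of all the $\partial_v$. (Using all discrete
valuations trivial on $k$ gives a subgroup, so our results also hold for
that definition. The two agree when $F$ has a smooth proper model.)

We use three standard properties of residues. For (A), see
\cite[section 3.3]{Colliot} and \cite[section 3]{Schreieder}. Properties
(B) and (C) are in \cite[Definition 2.1, Proposition 2.2, and Remark
2.5]{Rost}.

\medskip
(A) {\it Values.} A class $\beta\in H(F)$ with $\partial_v\beta=0$ lifts
to the \'etale cohomology group $H^i(\O_v,\Lambda)$. The image
$\beta(v)\in H(\kappa(v))$ of any lift satisfies
$$\partial_v((f)\cup\beta)=v(f)\,\beta(v)\quad\text{for all }f\in F^*.$$
In particular, $\beta(v)$ does not depend on the lift. Now let
$\beta\in H_{\nr}(F)$, and let $v$ be a divisorial valuation on an
extension $E$ of $F$, with $w=v|_F$. Pulling back along
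$\O_w\subset\O_v$ shows that $\partial_v\beta_E=0$ and
$$\beta_E(v)=\begin{cases}
\beta_{\kappa(v)}&\text{if $w$ is trivial,}\\
\beta(w)_{\kappa(v)}&\text{otherwise.}\end{cases}$$

(B) {\it Reciprocity.} If $E$ is the function field of a curve over a
field $K$, and $\gamma\in H^{i+1}(E,\Lambda(1))$, then
$\sum_vN_{\kappa(v)/K}(\partial_v\gamma)=0$. The sum is over the
{\it places} of $E/K$, that is, the discrete valuations of $E$ which are
trivial on $K$.

\medskip
(C) {\it Residues form a complex.} We need only the following case. Let
$D$ be a prime divisor on a variety $X$, and let $x$ be a codimension-1
point of $D$ at which $X$ and $D$ are regular. If
$\gamma\in H^{i+1}(k(X),\Lambda(1))$ has residue zero along all other
prime divisors through $x$, then $\partial_x\partial_D\gamma=0$.

\section{Cycles detected by unramified cohomology}
\label{cycles}

In this section, we show that a nonconstant unramified class on a
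variety forces its Chow groups to grow under some field extension. For
an open subset of a smooth proper variety, this follows from
\cite[Theorem 2.1]{Totaro}. That theorem belongs to the tradition of
decomposing the diagonal, which goes back to Bloch and Srinivas
\cite{BS}; Canning, Larson, and Payne later used the same method to
study the pure cohomology of open varieties \cite{CLP}. We do not assume
that the variety is smooth or that it has a good compactification.

\begin{theorem}
\label{detect}
Let $U$ be a geometrically integral variety over a field $k$, with
function field $K$. Suppose that some class $\alpha\in H_{\nr}(K)$ is
not in the image of $H(k)$. Then there are an integer $d$ with
$1\leq d\leq\dim U$ and a finitely generated field $F$ of transcendence
degree $d$ over $k$ such that
$$CH^d(U)/p\arrow CH^d(U_F)/p$$
is not surjective.
\end{theorem}

We need to know that the values of an unramified class are unramified.
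On a smooth proper variety, that is a known consequence of the
Bloch-Ogus theorem \cite[Proposition 4.8]{Schreieder}. For a divisorial
valuation, a suitable affine model is enough.

\begin{lemma}
\label{value}
Let $w$ be a divisorial valuation of a finitely generated field $F/k$.
If $\beta\in H_{\nr}(F)$, then $\beta(w)\in H_{\nr}(\kappa(w))$.
\end{lemma}

\begin{proof}
Let $u$ be a divisorial valuation of $\kappa(w)$. Choose finitely many
generators for a $k$-algebra which has $\O_w$ as a localization. We can
assume that their images in $\kappa(w)$ lie in $\O_u$: a generator for
which this fails is a unit of $\O_w$, and we replace it by its inverse.
Add lifts to $\O_w$ of finitely many generators for a $k$-algebra which
has $\O_u$ as a localization. These elements generate a $k$-algebra
$B\subset\O_w$ such that, for $P=B\cap\m_w$, we have $B_P=\O_w$ and
$\O_u$ is a localization of $B/P$.

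The ideal $P$ is finitely generated. So, dividing a uniformizer of $w$
by a suitable element of $B-P$, we get a uniformizer $t$ with
$P\subset tB$. Let $A=B[t]\subset\O_w$. Since $A=B+tA$, we have
$A\cap\m_w=P+tA=tA$ and $A/tA=B/P$. Thus $D=\{t=0\}$ is a prime divisor
on $X=\Spec A$ with valuation $w$, and $D$ has a point $x$ with
$\O_{D,x}=\O_u$. Since $D$ is principal and regular at $x$, $X$ is also
regular at $x$.

By (A), the class $(t)\cup\beta$ has residue $\beta(w)$ along $D$ and
residue zero along the other prime divisors through $x$. By (C),
$\partial_u(\beta(w))=0$.
\end{proof}

\begin{proof}
(Theorem \ref{detect})
Let $Q$ be the cokernel of $H(k)\arrow H(K)$, an $\F_p$-vector space.
Consider triples $(L,F,\beta)$ consisting of a finite extension $L$ of
$K$, a field $k\subset F\subset L$, and a class $\beta\in H_{\nr}(F)$,
such that
$$N_{L/K}(\beta_L)\neq0\quad\text{in }Q.$$
One such triple is $(K,K,\alpha)$. Choose one for which $d=\trdeg_kF$ is
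least. We can assume that $L$ is the compositum $KF$, since
$N_{L/K}(\beta_L)=[L:KF]\,N_{KF/K}(\beta_{KF})$. Also, $d>0$. Otherwise
$F$ is finite over $k$, and so $L=K\otimes_kF$ by geometric integrality;
then $N_{L/K}(\beta_L)=(N_{F/k}\beta)_K$ is zero in $Q$.

Call a point $z$ of $U_F$ {\it horizontal} if it maps to the generic
point of $U$. The horizontal points are the prime ideals of
$K\otimes_kF$. The residue field $k(z)$ of a horizontal point of
codimension $c$ has transcendence degree $\dim U-c$ over $F$, and hence
$d-c$ over $K$. In particular, it is finite over $K$ when $c=d$. So we
can define a homomorphism $\varphi$ from codimension-$d$ cycles on $U_F$
to $Q$ by
$$\varphi(z)=\begin{cases}
N_{k(z)/K}(\beta_{k(z)})&\text{if $z$ is horizontal,}\\
0&\text{otherwise.}\end{cases}$$
The kernel of $K\otimes_kF\arrow L$ is a horizontal point $z_0$ with
residue field $L$. It has codimension $d$, and $\varphi(z_0)\neq0$. On
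the other hand, $\varphi$ kills every cycle pulled back from $U$: since
$d>0$, such a cycle has no horizontal components. The theorem follows
once we show that $\varphi$ respects rational equivalence.

So let $y$ be a point of codimension $d-1$ in $U_F$, let $E=k(y)$, and
let $f\in E^*$. If $y$ is not horizontal, then no component of $\dv(f)$
is horizontal, and $\varphi(\dv f)=0$. Suppose that $y$ is horizontal.
Then $E$ is the function field of a curve over $K$. The places of $E/K$
are divisorial over $k$, and (A) and (B), applied to $(f)\cup\beta_E$,
give that
\begin{equation}
\label{recip}
\sum_vv(f)\,N_{\kappa(v)/K}(\beta_E(v))=0.
\end{equation}
We separate the places according to their restriction to $F$.

The places that are trivial on $F$ are those whose rings contain the
image $A$ of $K\otimes_kF$ in $E$. They correspond to the nonzero prime
ideals of the normalization of $A$. Here $\Spec A$ is the set of
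horizontal points in the closure of $y$. The divisor of $f$ can be
computed on the normalization of that closure
\cite[Example 1.2.3]{Fulton}, and so its horizontal part is
$$\sum_{v|_F\text{ trivial}}v(f)\,[\kappa(v):k(z_v)]\,z_v,$$
where $z_v$ is the center of $v$ on $\Spec A$. For these places,
$\beta_E(v)=\beta_{\kappa(v)}$, whose norm to $K$ is equal in $Q$ to
$[\kappa(v):k(z_v)]\,\varphi(z_v)$. So their terms in (\ref{recip}) add
up to $\varphi(\dv f)$.

Any other place $v$ restricts to a divisorial valuation $w$ of $F$, and
$\beta_E(v)=\beta(w)_{\kappa(v)}$. The class $\beta(w)$ is unramified by
Lemma \ref{value}, and $\kappa(w)$ has transcendence degree $d-1$ over
$k$. By the minimality of $d$, applied to
$(\kappa(v),\kappa(w),\beta(w))$, the term of $v$ in (\ref{recip}) is
zero in $Q$. Therefore $\varphi(\dv f)=0$.
\end{proof}

\section{Dependence of the Chow ring of $BG$ on the field}
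\label{classifying}

We now deduce Totaro's results on classifying spaces. They apply to the
finite groups with nonzero unramified Brauer group found by Saltman and
Bogomolov \cite{Saltman, Bogomolov}, taking $k=\overline{\Q}$, $i=2$,
and $\Lambda=\mu_p$. There are such groups of order $p^5$ for each odd
prime $p$, and of order $2^6$ \cite{HKK}.

Let $G$ be an affine group scheme of finite type over $k$. Let $V$ be a
generically free representation of $G$, so that some nonempty invariant
open subset $V-S$ is a $G$-torsor over a variety $(V-S)/G$. This variety
is smooth and geometrically integral, because $V-S$ is faithfully flat
over it. Its function field is written $k(V/G)$. There is a restriction
map
\begin{equation}
\label{restrict}
CH^dBG\arrow CH^d((V-S)/G),
\end{equation}
compatible with field extensions. It is always surjective, and it is
bijective when $S$ has codimension greater than $d$, which can be
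arranged by the choice of $V$ and $S$
\cite[Theorem 1.1 and Remark 1.4]{Totarochow}, \cite[section 2]{EG}.

The following is \cite[Corollary 3.1]{Totaro}, without the assumptions
that $k$ is perfect and admits resolution of singularities.

\begin{corollary}
\label{BG}
Let $G$ be an affine group scheme of finite type over any field $k$,
with a generically free representation $V$. Let $p$ be a prime
invertible in $k$, and $\Lambda$ a finite Galois module over $k$ killed
by $p$. If
$$H^i(k,\Lambda)\arrow H^i_{\nr}(k(V/G),\Lambda)$$
is not an isomorphism for some $i$, then there are a finitely generated
field $F/k$ and an integer $d>0$ such that
$CH^d(BG)/p\arrow CH^d(BG_F)/p$ is not surjective.
\end{corollary}

\begin{proof}
The map $H(k)\arrow H(k(V/G))$ is injective, since $k(V/G)$ lies in the
purely transcendental extension $k(V)$ of $k$. So the hypothesis
provides an unramified class that does not come from $k$. By Theorem
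\ref{detect} for $U=(V-S)/G$, some element of some $CH^d(U_F)/p$ with
$d>0$ does not come from $U$. Lift it to $CH^d(BG_F)/p$ by
(\ref{restrict}). The lift cannot come from $BG$.
\end{proof}

The next statement includes \cite[Corollary 3.2]{Totaro}, where
$k=\overline{\Q}$, $G$ is finite, and $\Lambda=\F_p$. We use the same
field $E$ as Totaro. He analyzes it with birational motives, while
remarking that a direct argument is possible
\cite[Lemmas 2.4 and 2.5]{Totaro}; restricting to a slice gives one.

\begin{corollary}
\label{infinite}
In Corollary \ref{BG}, suppose also that $k$ is algebraically closed.
Then the groups $CH^d(BG_E)/p$ have unbounded cardinality as $E$ varies
over the extension fields of $k$. In particular, for some $E$, this
group is infinite and the ring $CH^*(BG_E)/p$ is not noetherian.
\end{corollary}

\begin{proof}
Choose a smooth variety $Y=(V'-S')/G$ with $S'$ of codimension greater
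than $d$ in a representation $V'$. It has the same group $CH^d$ as $BG$
over every field. By Corollary \ref{BG}, some $\xi\in CH^d(Y_F)/p$ does
not come from $Y$. Spread $\xi$ out to a class
$\Xi\in CH^d(Y\times W)/p$, where $W$ is a smooth variety with function
field $F$. Given a set $I$, let $E$ be the union of the fields $k(W^J)$
for finite subsets $J\subset I$. For $a\in I$, pulling $\Xi$ back by the
$a$th projection gives a class $\xi_a\in CH^d(Y_E)/p$.

These classes are distinct. Indeed, if $\xi_a=\xi_b$ with $a\neq b$,
then the two pullbacks of $\Xi$ agree on $Y\times O$ for some nonempty
open subset $O$ of some $W^J$. Choose a $k$-point $(o_j)$ of $O$, and
restrict to the slice of $O$ through that point on which only the $a$th
coordinate varies. This shows that, over a nonempty open subset of $W$,
$\Xi$ is the pullback of the class $\Xi|_{Y\times o_b}$ on $Y$. That
contradicts the choice of $\xi$.

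Finally, a noetherian commutative graded ring with $\F_p$ in degree zero
is a finitely generated $\F_p$-algebra, and so it is finite in each
degree.
\end{proof}

\section{Mixed Tate motives and the K\"unneth formula}
\label{motives}

In this section, we reprove \cite[Theorem 7.2]{Totaro}. The observation
is that the K\"unneth morphism for a motive $X$ is just the Tate
approximation of $X$, tested against another motive. This is the
projection formula for a right adjoint, as in
\cite[section 2]{BDS}. Totaro's proof uses the same duality and
generation theorems as ours, but it makes two separate arguments with
localizing subcategories, uses that Tate approximation commutes with
direct sums, and then reduces to a motive with zero homology.

Let $k$ be any field. As in \cite[section 5]{Totaro}, $R$ is a
commutative ring in which the exponential characteristic of $k$ is
invertible, and $DM(k;R)$ is Voevodsky's tensor triangulated category of
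motives, with arbitrary direct sums. The {\it motivic homology} of an
object $X$ consists of the groups $\Hom(R(a)[b],X)$ for $a,b\in\Z$. The
{\it mixed Tate motives} are the objects of the localizing subcategory
generated by the $R(a)$. We use the following facts.

\medskip
(D) The objects $M(Y)(a)[b]$, for smooth projective varieties $Y$ and
$a,b\in\Z$, are compact generators of $DM(k;R)$. For $Y$ of dimension
$n$, the object $M(Y)$ is strongly dualizable with dual $M(Y)(-n)[-2n]$.
See \cite[Corollary 3.5.5 and Theorem 4.3.7]{Voevodsky} and
\cite[Proposition 5.5.3 and Theorem 5.5.14]{Kelly}, together with
\cite[Proposition 8.1]{CD} for $k$ imperfect.

\medskip
(E) The inclusion of the mixed Tate motives has a right adjoint $C$.
The compact objects of $DM(k;R)$ which are mixed Tate form the thick
subcategory generated by the $R(a)$. Both statements are cases of
Neeman's results on compactly generated categories
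\cite[Theorems 2.1 and 4.1]{Neeman}.

\medskip
Call a morphism an {\it equivalence} if it is bijective on motivic
homology. By adjointness, the counit $\epsilon_X\colon C(X)\arrow X$ is
an equivalence. An equivalence between mixed Tate motives is an
isomorphism, since its cone is mixed Tate and receives no nonzero map
from a mixed Tate motive. Since $C(X)\otimes C(Y)$ is mixed Tate,
$\epsilon_X\otimes\epsilon_Y$ factors uniquely through a
{\it K\"unneth morphism}
$$\mu_{X,Y}\colon C(X)\otimes C(Y)\arrow C(X\otimes Y).$$
The K\"unneth spectral sequence of Dugger and Isaksen
\cite[Proposition 7.10]{DI} computes the motivic homology of the source
from that of $X$ and $Y$. So $\mu_{X,Y}$ is an isomorphism exactly when
that spectral sequence computes the motivic homology of $X\otimes Y$.

\begin{theorem}
\label{kunneth}
For an object $X$ of $DM(k;R)$, the following conditions are equivalent.

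(1) $X$ is mixed Tate.

(2) $\mu_{X,M(Y)}$ is an isomorphism for all smooth projective varieties
$Y$ over $k$.

(3) $\mu_{X,Y}$ is an isomorphism for all objects $Y$ of $DM(k;R)$.

When $X$ is a geometric motive, such as the compactly supported motive
of a separated scheme of finite type, these conditions hold if and only
if $X$ lies in the thick subcategory generated by the $R(a)$.
\end{theorem}

\begin{proof}
Factor $\epsilon_X\otimes\epsilon_Y$ as
$$C(X)\otimes C(Y)\xrightarrow{\,1\otimes\epsilon_Y\,}C(X)\otimes Y
\xrightarrow{\,\epsilon_X\otimes1\,}X\otimes Y.$$
The first arrow is always an equivalence, because the objects $T$ for
which $1_T\otimes\epsilon_Y$ is an equivalence form a localizing
subcategory containing the $R(a)$. So $\mu_{X,Y}$ is an isomorphism if
and only if $\epsilon_X\otimes1_Y$ is an equivalence.

Under (1), $\epsilon_X$ is an isomorphism, and so (3) holds. Condition
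(2) is a special case of (3). By duality, the map induced on motivic
homology by $\epsilon_X\otimes1_{M(Y)}$, for $Y$ of dimension $n$, is
$$\Hom(M(Y)(a-n)[b-2n],C(X))\arrow\Hom(M(Y)(a-n)[b-2n],X).$$
Thus (2) says that $\epsilon_X$ is bijective on maps from all the
generators in (D). Then $\epsilon_X$ is an isomorphism, which gives (1).
The last statement follows from (E), as geometric motives are compact.
\end{proof}

\end{document}
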